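\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Langevin models driven by colored noise:\\
Exact summation of the functional-integral expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the time-dependent distribution of the Langevin model driven by
any number of additive and linearly multiplicative Ornstein--Uhlenbeck
noises. The noise strengths, correlation times and bounded input are
arbitrary, and no closure approximation is made. The method is to sum the
diagrams of the functional integral in order of the total length of their
noise lines. Two forces are treated: (a) a linear force and (b) a confining
polynomial force, such as the bistable one. In case (a), the diagrams of
length at most $b$ have an absolutely convergent sum, and one integral over
$b$ gives the characteristic function, even when the stationary mean
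diverges. The cutoff error is exponentially small in $b$, with an explicit
bound that is uniform in time and in the correlation times. For a constant
input the integrand is an entire power series with coefficients given by a
finite algebraic recursion. This yields the exact subthreshold voltage
distribution of the Rudolph--Destexhe neuron model. In case (b), we prove
an exponentially accurate summation formula at every finite time.
\end{abstract}

\section{Introduction}

The random forces acting on lasers, neurons and active particles often have
correlation times comparable to the relaxation time of the system
\cite{HJ}. The state variable is then non-Markovian, and in general its
distribution obeys no known closed Fokker--Planck equation (FPE). This is
so even for a linear force, once the noise is multiplicative.

Three approaches have been used. (1) One may treat the noises as extra
variables. The resulting FPE is exact, but it has to be solved numerically,
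for example by matrix continued fractions \cite{Risken}. (2) One may derive
an approximate equation for the state variable alone. Examples are the
small-correlation-time theories \cite{Sancho,Fox}, the unified
colored-noise approximation (UCNA) \cite{JH}, and later closures
\cite{Mamis,BM,BBM}. Corso and Busiello \cite{CB} have recently obtained the
next correction to the UCNA for short and long correlation times. Hasegawa
\cite{Has} used a functional-integral method (FIM) with a decoupling
approximation to study the stationary distribution of the linear model and
its response to time-dependent inputs. (3) One may expand to high orders
and resum. Martin {\it et al.} \cite{Martin} found that a Pad\'e--Borel sum
of the stationary small-correlation-time series agrees with simulations for
a quartic potential, without proving that it converges to the solution.
For white noise, Borel summability of small-time expansions has been proved
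\cite{Harge,AS}.

For the linear model, Lindner and Longtin \cite{LL} calculated the exact
mean, and Majda and Tong \cite{MT} proved that randomly unstable damping
produces polynomial tails. High stationary moments are infinite, so the
moments do not give the distribution. Lindner and Longtin noted that no
solution for the stationary distribution was known, and we are not aware of
one found since.

In this paper we remove the decoupling approximation of Ref.~\cite{Has} by
summing the full expansion. We treat (a) the linear force, which includes
both models calculated there, and (b) confining polynomial forces. The key
fact is that the averages stay bounded when all inverse correlation times
are multiplied by a complex number in a right half-plane, at fixed noise
variances. Passing from half-plane bounds to a Borel integral is a
classical strategy \cite{Sokal}. We also use the known approximation of
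Gaussian noise by sums of telegraph signals \cite{WSE} and the associated
moment hierarchy \cite{SL}. What is new is the set of bounds and the
summation formulas that follow from them.

Sections 2 and 3 give the results for cases (a) and (b). Section 4 applies
them to the controversy on the subthreshold voltage distribution and
compares them with earlier methods. Section 5 concludes, and the Appendices
contain the proofs.

\section{Linear Langevin model subjected to additive and multiplicative
colored noise}

\subsection{Diagrams and their length}

We consider
\begin{equation}
\frac{dx}{dt}=F(x)+I(t)+\sum_{m=0}^{M}G_m(x)\eta_m(t),\qquad
G_m(x)=a_mx+c_m, \tag{1}
\end{equation}
with $x(t_0)=x_0$ and $(a_m,c_m)\ne(0,0)$. The input is piecewise
continuous, with $|I(t)|\le I_*$. The $\eta_m$ are independent, stationary,
zero-mean Gaussian processes with
\begin{equation}
\langle\eta_m(t)\eta_m(t')\rangle=\sigma_m^2e^{-|t-t'|/\tau_m},\qquad
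\sigma_m^2=D_m/\tau_m>0. \tag{2}
\end{equation}
We seek the characteristic function $\phi(k,t)=\langle e^{ikx(t)}\rangle$.

Let $T(t',t'')f(x)$ be the value of $f$ at time $t''$ on the noise-free
trajectory that starts from $x$ at time $t'$. Iterating Duhamel's formula
gives the Taylor expansion in the noise,
\begin{gather}
f(x(t))\sim\sum_{q\ge0}\ \sum_{m_1,\dots,m_q}\
\int_{t_0<t_1<\dots<t_q<t}K_f\prod_{i=1}^q\eta_{m_i}(t_i)\,dt_i, \tag{3}\\
K_f=\bigl[T(t_0,t_1)\,G_{m_1}\partial_x\,T(t_1,t_2)\cdots
G_{m_q}\partial_x\,T(t_q,t)f\bigr](x_0). \tag{4}
\end{gather}
A {\it diagram} of order $r$ consists of $2r$ ordered times with labels
$m_i$, joined in pairs by $r$ lines that connect equal labels. Its
{\it weight} is $K_f\prod_{\rm lines}\sigma_m^2\prod_i dt_i$, and its
{\it length} is
\begin{equation}
\ell=\sum_{{\rm lines}\ (i,j)}|t_i-t_j|/\tau_{m_i}. \tag{5}
\end{equation}
Let $\omega_r[f](d\ell)$ be the total weight of the diagrams of order $r$
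with length in $d\ell$. Wick's theorem gives the formal series
\begin{equation}
\langle f(x(t))\rangle\sim\sum_r\int e^{-\ell}\,\omega_r[f](d\ell), \tag{6}
\end{equation}
which need not converge. We shall sum over $r$ first and integrate over the
length last. To this end we define
\begin{equation}
B_r(k,t,b)=\int_{0\le\ell\le b}\omega_r[e^{ikx}](d\ell). \tag{7}
\end{equation}

For the rest of this section $F(x)=-\lambda x$ with $\lambda>0$. Let
$\bar x(t)$ be the noise-free solution, and put
$\psi_m(t')=e^{-\lambda(t-t')}G_m(\bar x(t'))$. Then Eq.~(4) becomes
\begin{equation}
K_f=\sum_{\Pi}f^{(|\Pi|)}(\bar x(t))\prod_{\beta\in\Pi}
\Bigl[\psi_{m_{\min\beta}}(t_{\min\beta})
\prod_{i\in\beta,\ i>\min\beta}a_{m_i}\Bigr], \tag{8}
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,q\}$ into blocks $\beta$.
Thus $B_r$ is $e^{ik\bar x(t)}$ times an explicit polynomial in $k$ of degree
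at most $2r$. We also allow $t_0=-\infty$ (with $x_0=0$), which describes the
state after all transients have decayed.

\subsection{Time-dependent distribution}

Choose any $R$ with $R>I_*/\lambda$ and $R\ge|x_0|$, and set
\begin{equation}
g_m=|a_m|+\frac{|c_m|}{R},\qquad
\theta=\frac{\sum_mD_mg_m^2}{\lambda-I_*/R},\qquad
\alpha=\frac{\lambda}{\sum_mD_ma_m^2}. \tag{9}
\end{equation}
Note that $1/\theta\to\alpha$ as $R\to\infty$. Errors are measured in the norm
\begin{equation}
\|f\|_s^2=\int_{-\infty}^{\infty}|f(k)|^2\,|k|^{-1-2s}\,dk. \tag{10}
\end{equation}
For $s=1/2$, the distance between two characteristic functions is
$\sqrt{2\pi}$ times the $L^2$ distance between the cumulative distributions.
Results 1--3 below are proved in Appendix B.

\medskip\noindent
{\bf Result 1.} {\it The series $B=\sum_rB_r$ converges absolutely for all
complex $k$ and all $b\ge0$. More precisely,
\begin{equation}
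\sum_{r\ge0}v^r|B_r(k,t,b)|\le\exp\bigl(|k|R\,e^{v\theta b}\bigr)
\qquad\mbox{for every }v>0. \tag{11}
\end{equation}
For real $k$ define
\begin{equation}
\phi_b(k,t)=\int_0^be^{-b'}B(k,t,b')\,db'+e^{-b-R|k|}. \tag{12}
\end{equation}
If $0<\rho<1$ and $0<s\le\min\{1/2,\ \rho/(2\theta)\}$, then for all $t\ge t_0$
\begin{equation}
\|\phi(\cdot,t)-\phi_b(\cdot,t)\|_s\le
\frac{2R^s}{s\sqrt{\rho(1-\rho)}}\;e^{-(1-\rho)b}. \tag{13}
\end{equation}
Moreover
\begin{equation}
\phi(k,t)=\int_0^\infty db\;e^{-b}\sum_{r=0}^\infty B_r(k,t,b) \tag{14}
\end{equation}
for almost every $k$, with an absolutely convergent outer integral.}
\medskip

Since $\phi$ is continuous in $k$, Eq.~(14) determines the distribution.
There is no smallness condition on $D_m$ or $\tau_m$. The right side of
Eq.~(13) contains neither $t$ nor the $\tau_m$, and it depends on the input
only through $I_*$. It therefore covers pulses and sinusoidal inputs of any
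frequency.

Finitely many orders give the density $p(x,t)$ to any accuracy. For
$0<\delta<1/2$ put
\begin{equation}
p_L(x,t)=\int_{-L^\delta}^{L^\delta}\frac{dk}{2\pi}\,e^{-ikx}
\int_0^{b_L}db\,e^{-b}\sum_{r=0}^LB_r(k,t,b),\qquad
b_L=\frac{(1-2\delta)\ln L}{(1+\delta)\theta}. \tag{15}
\end{equation}

\noindent
{\bf Result 2.} {\it Suppose that one noise is additive, $a_0=0$. For every
$\nu<\alpha$ one can choose $R$ and $\delta$ so that}
\begin{equation}
\sup_{x}\ \sup_{t\ge t_0+1}|p(x,t)-p_L(x,t)|=O(L^{-\nu})
\qquad(L\to\infty). \tag{16}
\end{equation}
For $G_1=x$, $\lambda=1$ and $D_1=0.2$, as used in Ref.~\cite{Has}, we have
$\alpha=5$ at every correlation time.

\subsection{Stationary distribution}

For constant $I$ and $t_0=-\infty$, no time integrals are needed. We measure
$x$ from $x_s=I/\lambda$, so that in this subsection $c_m$ stands for
$G_m(x_s)$. For a vector $n=(n_0,\dots,n_M)$ of nonnegative integers, let
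$\gamma_n=\sum_mn_m/\tau_m$. Let $e_m$ be the unit vectors, and put
$A_m=a_mu\partial_u+c_mu$. Define polynomials $P_{q,n}(u)$ by
$P_{0,n}=\delta_{n,0}$ and
\begin{align}
\gamma_nP_{q+1,n}&=-\lambda u\partial_uP_{q,n}
+\sum_mA_m\bigl(P_{q,n+e_m}+n_m\sigma_m^2P_{q,n-e_m}\bigr)
\quad(n\ne0), \tag{17}\\
\lambda u\partial_uP_{q+1,0}&=\sum_mA_mP_{q+1,e_m},\qquad P_{q+1,0}(0)=0.
\tag{18}
\end{align}
Each step is finite, because $P_{q,n}=0$ when $\sum_mn_m>q$. We write
$P_q=P_{q,0}$.

\medskip\noindent
{\bf Result 3.} {\it The series $\sum_qP_q(u)b^q/q!$ converges for all
complex $u$ and $b$. For all positive $\lambda$, $D_m$ and $\tau_m$, the
stationary characteristic function is, for almost every $k$,}
\begin{equation}
\phi(k)=e^{ikx_s}\int_0^\infty db\;e^{-b}
\sum_{q=0}^\infty P_q(ik)\,\frac{b^q}{q!}. \tag{19}
\end{equation}

The formal series $\sum_qP_q$ is the expansion in the correlation times at
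fixed variances $\sigma_m^2$ (see Ref.~\cite{vK} for expansions of this
kind). Result 3 says that it is Borel summable to the exact answer, and that
its Borel transform needs no analytic continuation or Pad\'e approximation.
With $d_j=\sum_mD_ma_m^jc_m^{2-j}$ and
$d_j'=\sum_m\tau_mD_ma_m^jc_m^{2-j}$, the first terms are $P_0=1$ and
\begin{align}
P_1&=\frac1\lambda\Bigl(d_1u+\frac{d_0}{2}u^2\Bigr), \tag{20}\\
P_2&=\frac1{\lambda^2}\Bigl[d_1d_2u+\Bigl(\frac32d_1^2+d_0d_2\Bigr)u^2
+\frac76d_0d_1u^3+\frac{d_0^2}{8}u^4\Bigr]-d_1'u-\frac{d_0'}{2}u^2. \tag{21}
\end{align}

\subsection{Model calculations}

We give three analytic illustrations. First, for an arbitrary input,
Eq.~(8) gives $B_0=e^{ik\bar x(t)}$ and
\begin{equation}
B_1=e^{ik\bar x(t)}\sum_m\sigma_m^2\int_{t_0}^tdt_1
\int_{t_1}^{\min(t,\,t_1+b\tau_m)}dt_2\;
\psi_m(t_1)\bigl[ika_m-k^2\psi_m(t_2)\bigr]. \tag{22}
\end{equation}

Second, take the stationary state with one additive noise $G=1$ and $I=0$.
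Each line contributes $-h\,e^{-\lambda\tau\ell}d\ell$, where
$h=k^2D/(2\lambda)$. Hence
\begin{equation}
B=1+\sum_{r\ge1}\frac{(-h)^r}{r!}\int_0^b
\frac{\ell^{r-1}e^{-\lambda\tau\ell}}{(r-1)!}\,d\ell. \tag{23}
\end{equation}
Equation (14) gives $\phi=\exp[-h/(1+\lambda\tau)]$, the known Gaussian.

Third, take the stationary state with one noise $G=x$ and $I>0$. All
diagrams for $f=x^j$ are nonnegative. Their sum (6) is the moment
$\langle x^j\rangle$, which is infinite for $jD>\lambda$ (compare
Refs.~\cite{LL,MT}). The diagrams with $\ell\le b$, however, have total
weight at most $(Re^{\theta b})^j$, by Eq.~(B2). These cutoff moments grow
only geometrically in $j$, so their exponential series converges. The
divergence appears if one integrates over $b$ before summing over $j$.

\section{Nonlinear Langevin model subjected to additive and multiplicative
colored noise}

Now let $F$ be a real polynomial of odd degree $d\ge3$ with a negative leading
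coefficient, for example $F=x-x^3$, and let $t-t_0$ be finite. The definitions
(3)--(7) are unchanged. We put
\begin{equation}
S_r(k,t,b)=\int_0^be^{-b'}B_r(k,t,b')\,db'
=\int_{\ell\le b}\bigl(e^{-\ell}-e^{-b}\bigr)\,\omega_r[e^{ikx}](d\ell).
\tag{24}
\end{equation}
These are finite-dimensional integrals that involve only the noise-free
flow. The following is proved in Appendix C.

\medskip\noindent
{\bf Result 4.} {\it For every real $k$ and $b>0$, the series
$\sum_rS_rv^r$ converges near $v=0$ and continues analytically along
$0\le v\le1$. Its value at $v=1$ is
\begin{equation}
S(k,t,b)=\lim_{\delta\downarrow0}\sum_{r=0}^\infty
\frac{S_r(k,t,b)}{\Gamma(1+\delta r)}. \tag{25}
\end{equation}
For every $0<\rho<1$,
\begin{equation}
|\phi(k,t)-S(k,t,b)|\le C\,(1+|k|)\,e^{-(1-\rho)b}. \tag{26}
\end{equation}
The constant $C$ depends on $\rho$, $F$, $G_m$, $D_m$, $I_*$, $x_0$ and
$t-t_0$, but not on $k$, $b$ or the $\tau_m$.}
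\medskip

Thus the expansion about a single noise-free trajectory determines the whole
distribution at any noise strength. In the bistable model this includes the
probability of being in the other well. The constant supplied by our proof
grows exponentially with $t-t_0$, so Result 4, unlike Result 1, is not
uniform in time.

\section{Discussion}

\subsection{The subthreshold voltage distribution}

Rudolph and Destexhe \cite{RD1,RD2} studied the membrane equation
\begin{equation}
C_{\rm m}\frac{dV}{dt}=-g_L(V-E_L)-g_e(t)(V-E_e)-g_i(t)(V-E_i)+I_I(t).
\tag{27}
\end{equation}
Here $g_e$, $g_i$ and $I_I$ are independent Ornstein--Uhlenbeck processes with
means $g_{e0}$, $g_{i0}$ and $I_0$. This is Eq.~(1) with
\[
\lambda=\frac{g_L+g_{e0}+g_{i0}}{C_{\rm m}},\qquad
x_s=\frac{g_LE_L+g_{e0}E_e+g_{i0}E_i+I_0}{\lambda C_{\rm m}},
\]
$G_{e,i}=-(V-E_{e,i})/C_{\rm m}$ and $G_I=1/C_{\rm m}$. Its exact stationary
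distribution is therefore given by Eqs.~(17)--(19). This remains true for
$\alpha<1$, where the mean voltage diverges \cite{LL}.

The formulas debated in Refs.~\cite{RD1,RD2,LL,RD3,Has} are all white-noise
distributions with modified strengths $\tilde D_m$. Lindner and Longtin
showed that those of Refs.~\cite{RD1,RD2} are not exact. We can locate the
order at which each formula fails. Replace $(D_m,\tau_m)$ by
$(D_m/z,\tau_m/z)$, so that the exact coefficient of $z^{-q}$ is $P_q$.

The first formula \cite{RD1} has $\tilde D_m=D_m/2$ and fails at $P_1$. The
second \cite{RD2} has $\tilde D_m=D_m/(1+\lambda\tau_m)$, which becomes
$D_m/z-\lambda\tau_mD_m/z^2+O(z^{-3})$. The self-consistent FIM value
\cite{Has} has the same expansion when $G_m(x_s)\ne0$. Inserting it into
Eqs.~(20) and (21) taken with $d_j'=0$ reproduces the $d_j'$ terms of
Eq.~(21). Both formulas are thus correct through $P_2$, which accounts for
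their accuracy at short correlation times.

In general both fail at $P_3$, as the third cumulant $\kappa_3$ shows (the
weak-noise skewness was studied in Ref.~\cite{RG}). To second order in the
$D_m$, Eq.~(8) gives
\begin{equation}
\kappa_3=6\sum_{m,m'}a_mc_{m'}\int_0^\infty dt'\,e^{-\lambda t'}
\mathcal C_{m'}(t')\int_0^{t'}dt''\,\mathcal C_m(t''). \tag{28}
\end{equation}
Here $c_m=G_m(x_s)$, and
\[
\mathcal C_m(t')=c_mD_m\,
\frac{2e^{-\lambda t'}-(1+\lambda\tau_m)e^{-t'/\tau_m}}{1-\lambda^2\tau_m^2}
\]
is the lowest-order covariance of $x(0)$ and $\eta_m(-t')$. To first order in
the $\tau_m$, the exact value and that of the two formulas are
\begin{equation}
\kappa_3=\frac{4d_0d_1}{\lambda^2}-\frac{6d_0d_1'}{\lambda},\qquad
\kappa_3^{\rm approx}=\frac{4d_0d_1}{\lambda^2}
-\frac{4(d_0d_1'+d_0'd_1)}{\lambda}. \tag{29}
\end{equation}

\subsection{Comparison with earlier methods}

Table 1 compares the present results with earlier analytic work.

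\begin{center}\small
{\it Table 1.} Analytic treatments of the colored-noise problem.\\[3pt]
\begin{tabular}{|l|l|l|}\hline
method & quantity & status\\ \hline\hline
FIM \cite{Has}, closures \cite{Fox,Mamis,BM,BBM} & $p(x,t)$ & approximate\\
UCNA and its correction \cite{JH,CB} & $p(x,t)$
 & asymptotic for $\tau\to0,\infty$\\
Pad\'e--Borel \cite{Martin} & stationary $p(x)$ & checked by simulation\\
direct averaging \cite{LL} & mean, linear $F$ & exact\\
Results 1--3 & distribution, linear $F$ & exact; bound uniform in $t$\\
Result 4 & distribution, polynomial $F$ & exact; bound at finite $t$\\ \hline
\end{tabular}
\end{center}

The series of Ref.~\cite{Martin} is an expansion in $\tau$ at fixed $D$. It
differs from ours, and we have not proved its summability. We also make no
claim about numerical efficiency. The sums over $r$ involve strong
cancellations when $|k|$ or $b$ is large, and the constant in Eq.~(16) may be
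large.

\section{Conclusion}

We have summed the functional-integral expansion of the colored-noise
Langevin model by ordering its diagrams according to their length. The
results are as follows.

\noindent
(i) For a linear force, Eq.~(14) gives the exact distribution for any
bounded input, noise strengths and correlation times, with the uniform error
bound (13).

\noindent
(ii) The stationary distribution, including that of the conductance-based
neuron model, follows from the algebraic recursion (17), (18) and the single
integral (19).

\noindent
(iii) For confining polynomial forces, Eqs.~(25) and (26) give the exact
distribution at every finite time.

\noindent
A bound for nonlinear forces that is uniform in time remains to be found.

\section*{Appendix A: Sums of telegraph signals}

In this Appendix $t_0$ is finite. Following Ref.~\cite{WSE}, we replace
$\eta_m$ by
\begin{equation}
\eta_m^N(t)=\sigma_mN^{-1/2}\sum_{i=1}^N\xi_{mi}(t), \tag{A1}
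\end{equation}
where the $\xi_{mi}=\pm1$ are independent stationary signals that flip at the
rate $z/(2\tau_m)$. The covariance of $\eta_m^N$ is
$\sigma_m^2e^{-z|t-t'|/\tau_m}$. Let $\phi_N(z,\epsilon)$ be the
characteristic function of $x(t)$ when the noises are $\epsilon\eta_m^N$.

An average at parameter $z$ equals the average at $z=1$ with the factor
$z^{\mathcal N}e^{(1-z)\langle\mathcal N\rangle}$ inserted, where
$\mathcal N$ is the Poisson-distributed total number of flips. Averages of
bounded quantities are therefore entire in $z$, and their evolution
equations hold for complex $z$. For fixed $N$ the noise is bounded. Hence
$x(t)$ and its derivatives with respect to $(x_0,\epsilon)$ are bounded on
compact sets, uniformly over all histories.

\medskip\noindent{\it Damping inequality.}
Let $\mathcal H$ be the space of functions of the signs, with the inner
product $(\cdot,\cdot)$ and norm $|\cdot|$ of the uniform probability
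measure. The multilinear monomials form an orthonormal basis. Let
$\partial_{mi}$ be differentiation of these monomials by $\xi_{mi}$.
Multiplication by $\xi_{mi}$ equals $\partial_{mi}+\partial_{mi}^\dagger$. The
noise therefore acts as the Hermitian operator
$\hat\eta_m=\sigma_m(Z_m+Z_m^\dagger)$, and the flips have the generator
$-z\hat\gamma$, where
\[
Z_m=N^{-1/2}\sum_i\partial_{mi},\qquad
\hat\gamma=\sum_{m,i}\tau_m^{-1}\partial_{mi}^\dagger\partial_{mi}.
\]
The Cauchy--Schwarz inequality gives
$(U,\hat\gamma U)\ge\sum_m|Z_mU|^2/\tau_m$. Completing the square, we obtain
for $h_m\ge0$ and $\rho>0$
\begin{equation}
\sum_m\sigma_mh_m|Z_mU|-\rho\,(U,\hat\gamma U)
\le\frac1{4\rho}\sum_mD_mh_m^2. \tag{A2}
\end{equation}
The same holds in the tensor product of $\mathcal H$ with any Hilbert space.
The right side is independent of $N$ and of the $\tau_m$.

\medskip\noindent{\it Diagrams.}
Let $H_{m,j}$ be $j!\,(\sigma_m/\sqrt N)^j$ times the elementary symmetric
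polynomial of degree $j$ in $\xi_{m1},\dots,\xi_{mN}$. It vanishes for $j>N$.
The product $H_n=\prod_mH_{m,n_m}$ satisfies $\hat\gamma H_n=\gamma_nH_n$. From
$\xi_{mi}^2=1$ we get
\begin{equation}
\hat\eta_mH_{m,j}=H_{m,j+1}
+j\Bigl(1-\frac{j-1}{N}\Bigr)\sigma_m^2H_{m,j-1}. \tag{A3}
\end{equation}
Apply this repeatedly in the correlation function
\[
\bigl(1,\ \hat\eta_{m_q}e^{-z\hat\gamma(t_q-t_{q-1})}\cdots
e^{-z\hat\gamma(t_2-t_1)}\hat\eta_{m_1}1\bigr).
\]
The first term of Eq.~(A3) opens a line, and the second closes one of the $j$
open lines with label $m$. The exponentials multiply to $e^{-z\ell}$. We thus
recover Wick's formula, with an extra factor $\max\{0,1-(j-1)/N\}$ at each
closing. The product of these factors lies in $[0,1]$ and increases to $1$
with $N$. A superscript $N$ on $\omega_r$, $B_r$ and the quantities built from
them will mean that this product is included. Odd powers of $\epsilon$ do not
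occur in $\phi_N$, and
\begin{equation}
\frac{1}{(2r)!}\,\partial_\epsilon^{2r}\phi_N(z,0)
=\int e^{-z\ell}\,\omega_r^N[e^{ikx}](d\ell). \tag{A4}
\end{equation}

\medskip\noindent{\it The limit $N\to\infty$.}
Normalized sums of independent, identically distributed, centered,
square-integrable elements of a separable Hilbert space converge in law to
the Gaussian element with the same covariance \cite{LT}. Hence, at $z=1$,
$\eta^N$ converges in law to $\eta$ in $L^2[t_0,t]$. In both cases (a) and
(b) we have $d|x|/dt\le C+C(1+|x|)\sum_m|\eta_m|$, so trajectories stay
bounded on bounded subsets of $L^2$. Gronwall's inequality then shows that
$x(t)$ is continuous in $\eta\in L^2$. Therefore, for real $k$,
\begin{equation}
\phi_N(1,1)\to\phi(k,t). \tag{A5}
\end{equation}

\section*{Appendix B: Derivation of the results for the linear model}

We take $\epsilon=1$ and keep $t_0$ finite until the end of part 3. The
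solution of Eq.~(1) is
\[
x(t)=x_0e^{Y(t_0)}+\int_{t_0}^te^{Y(t')}
\Bigl[I(t')+\sum_mc_m\eta_m(t')\Bigr]dt',
\]
where $Y(t')=-\lambda(t-t')+\sum_ma_m\int_{t'}^t\eta_m$. Its functional
derivative at $\eta=0$ with respect to
$\eta_{m_1}(t_1),\dots,\eta_{m_q}(t_q)$, with $t_1$ the earliest time, is
$\psi_{m_1}(t_1)a_{m_2}\cdots a_{m_q}$. The chain rule then gives Eq.~(8). For
uniformly bounded noise and entire $f$, the series (3) converges absolutely
and uniformly.

\subsection*{1. Convergence at fixed length}

Define the {\it majorant model} by replacing $a_m,c_m,x_0,I(t)$ with
$|a_m|,|c_m|,|x_0|,I_*$. By Eq.~(8), its diagrams for $f=x^j$ are nonnegative
and bound the original ones in absolute value. Denote their weights by
$\bar\omega_r[x^j]$.

Drive the majorant model with the noise (A1), and let
$M_{j,n}=\langle x^jH_n\rangle$. Equation (A3) gives
\begin{align}
\frac{dM_{j,n}}{dt}={}&-(j\lambda+z\gamma_n)M_{j,n}+jI_*M_{j-1,n}
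+j\sum_m|a_m|\bigl(M_{j,n+e_m}+\mu_mM_{j,n-e_m}\bigr)\notag\\
&+j\sum_m|c_m|\bigl(M_{j-1,n+e_m}+\mu_mM_{j-1,n-e_m}\bigr), \tag{B1}
\end{align}
where $\mu_m=n_m[1-(n_m-1)/N]\sigma_m^2$ lies between $0$ and $n_m\sigma_m^2$.
For $0\le j\le J$ and $0\le n_m\le N$, this is a finite linear system with
nonnegative off-diagonal coefficients.

Take $z=J\theta$ and consider the constant vector
$M^*_{j,n}=R^j\prod_m(g_mD_m/\theta)^{n_m}$. The right side of Eq.~(B1),
evaluated at $M^*$ and divided by $M^*_{j,n}$, is at most
\[
j\Bigl[-\lambda+\frac{I_*}{R}+\frac1\theta\sum_mD_mg_m^2\Bigr]
+(j\theta-z)\gamma_n\le0,
\]
because the bracket vanishes by Eq.~(9). Initially
$M_{j,n}=|x_0|^j\delta_{n,0}\le M^*_{j,n}$. The comparison principle gives
$M_{J,0}(t)\le R^J$ for all $t$, that is,
\[
\sum_r\int e^{-J\theta\ell}\,\bar\omega_r^N[x^J](d\ell)\le R^J.
\]
Monotone convergence removes the superscript $N$. Multiplying all
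$\sigma_m^2$ by $v$ multiplies $\bar\omega_r$ by $v^r$ and $\theta$ by $v$.
Keeping only $\ell\le b$, we find
\begin{equation}
\sum_rv^r\int_{\ell\le b}\bar\omega_r[x^j](d\ell)
\le\bigl(Re^{v\theta b}\bigr)^j. \tag{B2}
\end{equation}
Multiplying by $|k|^j/j!$ and summing over $j$ proves Eq.~(11). Dominated
convergence also gives $B^N\to B$ and $\phi_b^N\to\phi_b$ for each $k$ and
$b$.

\subsection*{2. A bound in the half-plane}

Let $\Phi(k,t)\in\mathcal H$ be the average of $e^{ikx(t)}$ conditioned on the
signs at time $t$, continued to complex $z$. Then $\phi_N=(1,\Phi)$ and
\begin{equation}
\partial_t\Phi=\Bigl[\hat A\,k\partial_k
+ik\Bigl(I+\sum_mc_m\hat\eta_m\Bigr)-z\hat\gamma\Bigr]\Phi,\qquad
\hat A=-\lambda+\sum_ma_m\hat\eta_m. \tag{B3}
\end{equation}
Assume ${\rm Re}\,z\ge\rho$, and put $\chi(k)=e^{-R|k|}$ and $U=\Phi-\chi1$.
The anti-Hermitian terms of Eq.~(B3), which include the term in
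${\rm Im}\,z$, drop out of $\partial_t|U|^2$:
\[
\tfrac12\partial_t|U|^2=\tfrac12k\partial_k(U,\hat AU)
-({\rm Re}\,z)(U,\hat\gamma U)
+{\rm Re}\Bigl(U,\ f_*1+\sum_mf_m\hat\eta_m1\Bigr).
\]
Here $f_*=-\lambda k\chi'+ikI\chi$ and $f_m=a_mk\chi'+ikc_m\chi$. Since
\[
\|Rk\chi\|_s^2=2^{2s-1}\Gamma(2-2s)R^{2s}\le R^{2s}\qquad(s\le1/2),
\]
we have $\|f_*\|_s\le\sqrt2\,\lambda R^s$ and $\|f_m\|_s\le g_mR^s$.

Integrate the identity with the weight $|k|^{-1-2s}$. For fixed $N$ and $z$,
$\Phi$ is the Fourier transform of a finite measure of compact support, and
$\Phi(0,t)=1$. Thus $U$ is bounded and is $O(|k|)$ near $k=0$, locally
uniformly in $t$. The first term on the right can therefore be integrated by
parts without boundary terms. It becomes $s\int(U,\hat AU)|k|^{-1-2s}dk$.

Next we use
\[
|(U,\hat\eta_mU)|\le2\sigma_m|U|\,|Z_mU|,\qquad
|(U,\hat\eta_m1)|\le\sigma_m|Z_mU|.
\]
Write $E=\|U\|_s$ and apply Eq.~(A2) with $h_m=g_m(2sE+R^s)$. Because
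$\sum_mD_mg_m^2\le\lambda\theta$, we get
\begin{equation}
\frac12\frac{dE^2}{dt}\le\lambda\Bigl[-sE^2+\sqrt2R^sE
+\frac{\theta}{4\rho}(2sE+R^s)^2\Bigr]. \tag{B4}
\end{equation}
Put $y=sE/R^s$ and use $\theta/\rho\le1/(2s)$. The right side is then at most
\[
\frac{\lambda R^{2s}}{s}
\Bigl[-\frac{y^2}{2}+\Bigl(\sqrt2+\frac12\Bigr)y+\frac18\Bigr],
\]
which is negative for $y\ge4$. Initially $|U|\le2\min(1,R|k|)$, so that
$y^2\le4s/(1-s)\le4$. Hence $y\le4$ at all times, and
\begin{equation}
\|\phi_N(z,1)-\chi\|_s\le4R^s/s\qquad({\rm Re}\,z\ge\rho), \tag{B5}
\end{equation}
uniformly in $N$ and $t$.

\subsection*{3. Proof of Result 1}

For finite $N$, the measure $\sum_r\omega_r^N[e^{ikx}]$ has finite total
variation. Indeed, that variation is at most $\langle e^{|k|x(t)}\rangle$ in
the majorant model at $z=0$, where the noise is frozen and bounded. Thus
$B^N$ is bounded in $b$, and Eq.~(A4) gives
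\[
\frac{\phi_N(z,1)-\chi}{z}=\int_0^\infty e^{-zb}(B^N-\chi)\,db
\qquad({\rm Re}\,z>0).
\]
Apply Plancherel's theorem on the line ${\rm Re}\,z=\rho$ for each $k$, and
integrate over $k$. With Eq.~(B5) we obtain
\begin{equation}
\int_0^\infty e^{-2\rho b}\,\|B^N-\chi\|_s^2\,db
\le\frac1{2\rho}\Bigl(\frac{4R^s}{s}\Bigr)^2. \tag{B6}
\end{equation}
At $z=1$ the Laplace identity reads
\[
\phi_N(1,1)-\phi_b^N=\int_b^\infty e^{-b'}(B^N-\chi)\,db'.
\]
The Cauchy--Schwarz inequality and Eq.~(B6) now give Eq.~(13) for finite $N$.

By part 1 and Eq.~(A5), all functions involved converge pointwise as
$N\to\infty$. Fatou's lemma gives Eqs.~(13) and (B6) for the Gaussian noise.
Equation (B6) with $\rho<1$ shows that $\int_0^\infty e^{-b}|B|\,db$ is finite
for almost every $k$. Equation (13) identifies $\int_0^\infty e^{-b}B\,db$
with $\phi$, which proves Eq.~(14).

Finally let $t_0\to-\infty$ with $x_0=0$. Almost surely
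$Y(t')/|t'|\to-\lambda$ and $\eta_m(t')=o(|t'|)$ as $t'\to-\infty$, so $x(t)$
converges. The majorant kernels increase as $t_0$ decreases, so Eq.~(B2)
persists, and $B$ and $\phi_b$ converge by domination. A second use of Fatou's
lemma completes the proof.

\subsection*{4. Proof of Result 2}

Conditioned on $\eta_1,\dots,\eta_M$, the variable $x(t)$ is Gaussian with
variance
\[
Q=c_0^2\sigma_0^2\iint e^{Y(t')+Y(t'')-|t'-t''|/\tau_0}\,dt'dt''
\ge c_0^2\sigma_0^2e^{-1/\tau_0}\exp\Bigl(2\int_{t-1}^tY(t')\,dt'\Bigr).
\]
We have restricted the integrals to $[t-1,t]$ and used Jensen's inequality.
The lower bound is lognormal, with a law independent of $t$. Hence
$|\phi|\le\langle e^{-k^2Q/2}\rangle$ decays faster than any power of $|k|$,
uniformly in $t$. The range $|k|>L^\delta$ therefore contributes less than any
power of $L$ to $p$.

For $|k|\le L^\delta$ and $b\le b_L$, Eq.~(11) with $v=1+\delta$ gives
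\[
\sum_{r>L}|B_r|\le(1+\delta)^{-L}\exp(RL^{1-\delta}),
\]
which is also smaller than any power of $L$. The last term of Eq.~(12)
contributes $O(e^{-b_L})$. Finally, Eq.~(13) with $\rho=\delta$ and the
Cauchy--Schwarz inequality give
\[
\int_{|k|\le L^\delta}|\phi-\phi_{b_L}|\,dk
\le L^{\delta(1+s)}\|\phi-\phi_{b_L}\|_s
=O\bigl(L^{3\delta/2}e^{-(1-\delta)b_L}\bigr).
\]
So Eq.~(16) holds with the exponent
\[
\frac{(1-\delta)(1-2\delta)}{(1+\delta)\theta}-\frac{3\delta}{2},
\]
which tends to $\alpha$ as $\delta\to0$ and $R\to\infty$.

\subsection*{5. Proof of Result 3}

After the shift by $x_s$ we have $I=0$, and
\[
T(t',t'')x^j=e^{-j\lambda(t''-t')}x^j,\qquad
G_m\partial_xx^j=j(a_mx^j+c_mx^{j-1}).
\]
Let $\Delta_i$ be the gaps between the successive times $t_1,\dots,t_{2r},t$.
By Eq.~(4), the kernel for $x^j$ is a finite sum of terms. Each is a monomial
in the $a_m$ and $c_m$, with a positive coefficient, times
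$\prod_ie^{-j_i\lambda\Delta_i}$ with $1\le j_i\le j$. The length is
$\ell=\sum_i\gamma_{n(i)}\Delta_i$, where $n(i)$ counts the lines open in gap
$i$.

Gaps with $n(i)=0$ integrate to constants. There are $q'\ge r$ other gaps, and
in them we substitute $\Delta_i=b\Delta_i'$. Their integral over $\ell\le b$
becomes
\[
b^{q'}\int_{\sum\gamma_{n(i)}\Delta_i'\le1}
\exp\Bigl(-\lambda b\sum_ij_i\Delta_i'\Bigr)\prod_id\Delta_i'.
\]
This is entire in $b$. On the domain of integration
$\sum_i\Delta_i'\le\tau_*=\max_m\tau_m$. The modulus at complex $b$ is
therefore at most $e^{2j\lambda\tau_*|b|}$ times the value at $|b|$. By
Eq.~(B2), the sum over $r$ and $j$, with the factors $(ik)^j/j!$, converges
locally uniformly. Hence $B$ is entire in $(k,b)$.

Only the orders $r\le q$ contribute to the coefficient of $b^q/q!$. By Laplace
transformation, this coefficient equals that of $z^{-q}$ in the formal sum
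$\sum_r\int e^{-z\ell}\omega_r(d\ell)$, in which each gap contributes
$(j_i\lambda+z\gamma_{n(i)})^{-1}$. These products are exactly those obtained
by solving the stationary form of Eq.~(B1) iteratively in the $\sigma_m^2$,
with $N=\infty$, $I_*=0$ and the signs of $a_m$ and $c_m$ restored. For
$\Phi_n=\sum_jM_{j,n}u^j/j!$ that system reads
\[
(\lambda u\partial_u+z\gamma_n)\Phi_n
=\sum_mA_m\bigl(\Phi_{n+e_m}+n_m\sigma_m^2\Phi_{n-e_m}\bigr),\qquad
\Phi_n|_{u=0}=\delta_{n,0}.
\]
Inserting $\Phi_n=\sum_qP_{q,n}z^{-q}$ gives Eqs.~(17) and (18). Thus
$B=\sum_qP_q(ik)b^q/q!$ in the shifted variable, and Eq.~(19) follows from
Eq.~(14).

\section*{Appendix C: Derivation of the result for the nonlinear model}

\subsection*{1. Derivatives with respect to the noise amplitude}

Fix $0<\rho<1$. We first show that there is a constant $\Lambda$, independent
of $N$, $k$, $l$ and the $\tau_m$, such that
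\begin{equation}
\frac{|\partial_\epsilon^l\phi_N(z,\epsilon)|}{l!}
\le\Lambda^{l+1}\sum_{i=0}^{l+1}\frac{|k|^i}{i!}
\qquad\mbox{for }-1\le\epsilon\le1,\quad{\rm Re}\,z\ge\rho(l+1). \tag{C1}
\end{equation}

Let $\Psi(x,\epsilon,t')\in\mathcal H$ be the average of $e^{ikx(t)}$ given
$x(t')=x$ and the signs at time $t'$. Then
$\phi_N=(1,\Psi(x_0,\epsilon,t_0))$, and $\Psi$ obeys the backward equation
\[
-\partial_{t'}\Psi=\hat V\partial_x\Psi-z\hat\gamma\Psi,\qquad
\hat V=F(x)+I(t')+\epsilon\sum_mG_m(x)\hat\eta_m.
\]
Put $J=l+1$. Let $U(x,t')$ be the Taylor polynomial of
$\Psi(x+y,\epsilon+\zeta,t')$ of total degree $J$ in $(y,\zeta)$, and let
$|U|^2$ be the sum of the squared norms of its coefficients. On the full
Taylor series $\partial_x=\partial_y$. Hence, discarding terms of degree above
$J$,
\begin{align}
-\partial_{t'}U={}&\hat V\partial_xU+[F(x+y)-F(x)]\partial_yU
-z\hat\gamma U\notag\\
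&+\sum_m\hat\eta_m\bigl[\epsilon a_my+\zeta G_m(x)+a_my\zeta\bigr]\partial_yU.
\tag{C2}
\end{align}
This equation is closed, because the square brackets vanish at $y=\zeta=0$. On
these polynomials, multiplication by $y$ or $\zeta$ has norm at most $1$, and
$\partial_y$ has norm at most $J$. All three operators commute with $Z_m$.

Let $X=(1+x^2)^{1/2}$ and $w=X^{-2pJ}$, with $p\ge1$ to be chosen, and put
\[
\mathcal E=\int_{-x_*}^{x_*}|U|^2w\,dx.
\]
We take $x_*\ge|x_0|+1$ so large that $\hat V(x_*)<0<\hat V(-x_*)$. This is
possible because $d\ge3$ and the $\hat\eta_m$ are bounded. The value of $x_*$
depends on $N$, but it does not enter the estimates. Below, $C$ and $c$ are
positive constants that depend only on $F$, $G_m$, $D_m$ and $I_*$.

In $-\frac12d\mathcal E/dt'$ we integrate the term $\hat V\partial_xU$ by
parts. The boundary term $\frac12[w(U,\hat VU)]_{-x_*}^{x_*}$ is nonpositive.
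What remains is the quadratic form of
\[
-\frac{\partial_x(\hat Vw)}{2w}=-\frac{F'}2+pJ\,\frac{x(F+I)}{X^2}
+\epsilon\sum_m\hat\eta_m\Bigl[-\frac{a_m}2+pJ\,\frac{xG_m}{X^2}\Bigr].
\]
Since $F$ is confining, $x(F+I)/X^2\le C-cX^{d-1}$. The operator
$[F(x+y)-F(x)]\partial_y$ has norm at most $CJX^{d-1}$. The terms containing
neither $\hat\eta_m$ nor $\hat\gamma$ therefore contribute at most
\[
J\bigl[Cp+(C-cp)X^{d-1}\bigr]|U|^2
\]
to the integrand, apart from the weight $w$. The terms containing
$\hat\eta_m$ contribute at most $\sum_m\sigma_m\,CJ(p+X)|U|\,|Z_mU|$. By
Eq.~(A2) with $\rho J$ in place of $\rho$, these terms and the damping
together give at most $CJ(p^2+X^2)|U|^2/\rho$.

Because $X^2\le X^{d-1}$, we can choose $p$, independently of $J$, so that the
term $-cpX^{d-1}$ absorbs all the unbounded terms. Then
$-d\mathcal E/dt'\le C_\rho J\mathcal E$. At $t'=t$ we have $\Psi=e^{ikx}1$,
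and $\int w\,dx\le\pi$. Hence
\begin{equation}
\mathcal E(t_0)\le\pi\,e^{C_\rho J(t-t_0)}
\Bigl(\sum_{i=0}^J\frac{|k|^i}{i!}\Bigr)^2. \tag{C3}
\end{equation}
Both $f=\partial_\epsilon^l\Psi/l!$ and $\partial_xf$ are coefficients of $U$.
On $|x-x_0|\le1$ we have $1/w\le[1+(|x_0|+1)^2]^{pJ}$. The Sobolev inequality
\[
|f(x_0)|^2\le2\int_{x_0-1}^{x_0+1}\bigl(|f|^2+|\partial_xf|^2\bigr)dx
\]
now gives Eq.~(C1).

\subsection*{2. Proof of Result 4}

For $-1\le\epsilon\le1$ and $c>1$ define
\begin{equation}
S^N(\epsilon)=\frac1{2\pi i}\int_{{\rm Re}\,z=c}
\phi_N(z,\epsilon)\,\frac{e^{(z-1)b}}{z(z-1)}\,dz. \tag{C4}
\end{equation}
By Eq.~(C1) with $l=0$, $\phi_N$ is bounded by $\Lambda(1+|k|)$ on
${\rm Re}\,z\ge\rho$. The integral is therefore independent of $c$. Moving the
line to ${\rm Re}\,z=\rho$ crosses only the pole at $z=1$, and gives
\begin{equation}
|S^N(1)-\phi_N(1,1)|\le
\frac{\Lambda(1+|k|)}{2\sqrt{\rho(1-\rho)}}\,e^{-(1-\rho)b}. \tag{C5}
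\end{equation}

To bound the $l$th derivative of $S^N$ we choose instead $c=l+2$. On that line
Eq.~(C1) allows differentiation under the integral, and gives
\[
\frac{|\partial_\epsilon^lS^N(\epsilon)|}{l!}\le e^{|k|}(\Lambda e^b)^{l+1}.
\]
Consequently the $S^N$ extend holomorphically to the set of points within
distance $1/(2\Lambda e^b)$ of $[-1,1]$, and they are bounded there uniformly
in $N$.

If $\phi_N$ is replaced by $e^{-z\ell}$, the integral (C4) equals
$e^{-\ell}-e^{-b}$ for $\ell\le b$ and zero otherwise. By Eq.~(A4), the Taylor
series of $S^N$ at $\epsilon=0$ is therefore $\sum_rS_r^N\epsilon^{2r}$. The
kernels (4) are bounded for finite $t-t_0$, so $S_r^N\to S_r$ for each $r$. By
Montel's theorem and the identity theorem, $S^N$ converges on the whole
neighborhood to an even holomorphic function with Taylor series
$\sum_rS_r\epsilon^{2r}$. This gives the continuation in $v=\epsilon^2$ along
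$[0,1]$. Letting $N\to\infty$ in Eq.~(C5) and using Eq.~(A5) proves Eq.~(26).

Equation (25) follows from Mittag-Leffler's summation theorem \cite{Hardy}. It
states that if $\sum_rf_rv^r$ converges near $0$ and continues analytically
along the segment $[0,v_0]$, then $\sum_rf_rv_0^r/\Gamma(1+\delta r)$ tends to
the continued value as $\delta\downarrow0$.

\end{document}
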